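# A short proof of universality for the minors of Wigner matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang proved two limit theorems for the eigenvalues of consecutive minors of a Wigner matrix with four moments. At the edge, the spacings between levels are independent Gamma variables. In the bulk, the levels form the bead process. We give a short proof of both theorems. Like Huang, we take universality for a single matrix as known. The passage to several minors is proved from scratch, without rigidity, complete delocalization, number-variance bounds or any quoted local law. It needs only $2+\epsilon$ moments.

## 1. Introduction

### 1.1 Setting

Fix $K\ge1$, $\beta\in\{1,2\}$, $p\in(2,4]$ and $M<\infty$. For each $N$, let $H=(h_{ij})$ be a Hermitian matrix of size $N+K$, real if $\beta=1$. The entries $h_{ij}$, $i\le j$, are independent, and for $i<j$
$$
\mathbb E h_{ij}=0,\qquad \mathbb E|h_{ij}|^2=1,\qquad \mathbb E|h_{ij}|^p\le M,\qquad \mathbb E h_{ij}^2=0\ \text{ if }\beta=2 .
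$$
On the diagonal we assume $\mathbb Eh_{ii}^2\le M$. The laws may depend on $i,j,N$. Huang's setting [9] is contained in the case $p=4$.

For $0\le s\le K$, let $W_s$ be the top-left minor of $H/\sqrt N$ of size $N+s$. Its eigenvalues are $\lambda^{(s)}_1\le\dots\le\lambda^{(s)}_{N+s}$; the eigenvalues in [9] are $\sqrt N$ times these. For $E\in(-2,2)$ put
$$
\kappa=\sqrt{4-E^2},\qquad h_E=-\frac{E}{2\kappa},\qquad \Theta_N^{(s)}=\sum_j\delta_{\kappa N(\lambda_j^{(s)}-E)} .
$$
Point configurations carry the vague topology. Let $\mathrm{Gamma}_\beta$ be the law on $(0,\infty)$ with density proportional to $x^{\beta/2-1}e^{-\beta x/2}$.

**The bead chain** was constructed by Najnudel and Virág [13]. Let $\Theta=\{\mu_j\}_{j\in\mathbb Z}$ be the $\mathrm{Sine}_\beta$ process of intensity $1/2\pi$. Almost surely it is simple, unbounded in both directions, and avoids $0$. Label it increasingly with $\mu_{-1}<0\le\mu_0$. Let $\gamma_j$ be i.i.d. $\mathrm{Gamma}_\beta$ variables independent of $\Theta$. Almost surely
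$$
S(\zeta)=\lim_{R\to\infty}\sum_{|\mu_j|\le R}\frac{\gamma_j}{\mu_j-\zeta}\tag{1}
$$
exists for all $\zeta\in\mathbb C\setminus\Theta$. It is meromorphic and increases strictly from $-\infty$ to $+\infty$ between consecutive poles. One step of the chain at level $h$ replaces $\Theta$ by $S^{-1}(h)$, with fresh weights at each step. The law $\mathrm{Sine}_\beta$ is invariant.

### 1.2 The theorem

Universality for a single matrix is expressed by the following two statements. Neither concerns the joint law of different minors.

**(TW)** For each fixed $s$ and $k$, the vector $\big(N^{2/3}(\lambda_j^{(s)}+2)\big)_{j\le k}$ converges to the joint Tracy–Widom$_\beta$ law, that is, to its GOE/GUE limit. This limit has almost surely distinct coordinates.

**(Sine)** For each fixed $s$, $\Theta_N^{(s)}$ converges in law to $\mathrm{Sine}_\beta$.

**Theorem.**

**(a) Edge.** *Assume (TW) and fix $\ell\ge1$. The arrays*
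$$
\big(N^{2/3}(\lambda_i^{(0)}+2)\big)_{i\le \ell}\qquad\text{and}\qquad\big(N(\lambda_i^{(s)}-\lambda_i^{(s+1)})\big)_{i\le\ell,\ 0\le s<K}
$$
*converge jointly in law. The first limit is Tracy–Widom$_\beta$. The second has i.i.d. $\mathrm{Gamma}_\beta$ entries and is independent of the first. The right edge follows by applying this to $-H$.*

**(b) Bulk.** *Fix $E\in(-2,2)$ and assume (Sine). Then $(\Theta_N^{(s)})_{0\le s\le K}$ converges in law to the bead chain at level $h_E$, started from $\mathrm{Sine}_\beta$.*

Each hypothesis is the one-level marginal of the corresponding conclusion, so it cannot be weakened. Huang also imports both from the literature. The sources are as follows.

* Lee and Yin [12, Theorem 1.2] treat centred entries with one fixed law above the diagonal and one on it. They prove that (TW) holds if and only if $t^4\,\mathbb P(|h_{12}|\ge t)\to0$ as $t\to\infty$. A finite fourth moment suffices.
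* With four moments, (Sine) is the fixed-energy universality that Huang quotes from Landon, Sosoe and Yau [10], combined with [7]. For $\beta=1$, Aggarwal [1] proves convergence of all correlation functions at fixed energy, and hence (Sine), for centred unit-variance entries with bounded $p$-th moments, for any $p>2$. For $\beta=2$, I use the same input as Huang and do not reprove it.

Normalizing by $\sqrt N$ instead of $\sqrt{N+s}$ is invisible at the edge. In the bulk it translates the limit, which is translation invariant.

With these inputs, the case $p=4$ gives Huang's two main theorems. Section 6 discusses two points in their wording.

### 1.3 Previous work and what is new

In the Gaussian setting, the edge result is due to Gorin and Shkolnikov [6] and the bulk result for general $\beta$ to Najnudel and Virág [13]. For Wigner matrices with four moments, the only proof I know is Huang's. Later papers treat other regimes: a growing number of minors at the edge, with all moments finite [3]; the GUE minor process started from a fixed level [8]; and spiked Gaussian corners [11].

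The eigenvalues at one level are the zeros of a weighted sum over all eigenvalues at the previous level. The difficulty is to control the distant terms of this sum. Huang estimates them by locating the distant eigenvalues, summing by parts and, in the bulk, splitting the weights into blocks. In addition to (TW) and (Sine), this uses:

1. rigidity and complete delocalization with polylogarithmic errors [7];
2. number-variance bounds for the Gaussian ensembles;
3. bulk universality on windows containing $N^\epsilon$ eigenvalues, obtained by adapting the proof in [10].

The present proof uses none of these and never locates a distant eigenvalue.

* **At the edge**, the inequality between harmonic and arithmetic means evaluates the sum at two points just outside the spectrum. The difference of the two values bounds all distant terms at once.
* **In the bulk**, a Herglotz function is determined by its poles and residues up to an affine term. A weak local law identifies that term. We prove the local law by a short dyadic induction.

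The proof also gives more. The edge theorem now holds for i.i.d. entries under the necessary and sufficient condition of Lee and Yin (take $p=3$). The real symmetric bulk theorem holds with $2+\epsilon$ moments, which is part of the heavy-tailed extension suggested in [9, Remark 1.2].

**Borrowed ideas.** The secular equation and the central limit theorem for its weights are used as in [9]. Compactness of random Herglotz functions is the method of Aizenman and Warzel [2], which Sodin [14] applied to level sets. Bounding resolvent entries through the lower tail of a quadratic form goes back to Erdős, Schlein and Yau [5]. Multiplicative steps in the spectral scale appear in [4].

**Conventions.** Put $\theta=1-2/p\in(0,\frac12]$. Constants $C$ depend only on $p,M,K$, and in Section 5 on $E$. "W.h.p." means with probability tending to $1$. We write $X=O_P(r)$ if $X/r$ is tight, and $X=o_P(1)$ if $X\to0$ in probability.

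For $z$ in the upper half-plane $\mathbb C_+$, let $m_{sc}(z)$ be the root of $1+zm+m^2=0$ in $\mathbb C_+$. It extends continuously to $\mathbb R$ and satisfies $|m_{sc}|\le1$. For $|E|\le2$ we have $m_{sc}(E)=\frac12(-E+\mathrm i\sqrt{4-E^2})$, which has modulus $1$.

## 2. Estimates for one row

**Lemma 1.** *Let $x$ have independent centred coordinates with $\mathbb E|x_j|^2=1$ and $\mathbb E|x_j|^p\le M$. Let $A$ be a deterministic matrix.*

*(a)* $\ \mathbb E|x^*Ax-\operatorname{tr}A|\le C\|A\|_{HS}+C\big(\sum_j|A_{jj}|^{p/2}\big)^{2/p}$.

*(b) If $A\ge0$ and $A\neq0$, then* $\ \mathbb P\big(x^*Ax\le\frac12\operatorname{tr}A\big)\le C\,(\|A\|/\operatorname{tr}A)^{p/2}$.

*Proof.* For martingale differences $d_j$, Burkholder's inequality gives
$$
\Big\|\sum d_j\Big\|_{L^p}^2\le C\sum\|d_j\|_{L^p}^2,\qquad \mathbb E\Big|\sum d_j\Big|^{p/2}\le C\sum\mathbb E|d_j|^{p/2}.
$$
Let $Z=\sum_{j\ne k}\bar x_jA_{jk}x_k$. Apply the first bound to $d_j=\bar x_j\sum_{k<j}A_{jk}x_k$, and then to each inner sum. The terms with $k>j$ are symmetric. This gives $\|Z\|_{L^p}\le C\|A\|_{HS}$. The second bound, with $d_j=A_{jj}(|x_j|^2-1)$, completes the proof of (a).

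For (b), choose $L=L(p,M)$ so that $v_j=\min(|x_j|^2,L)$ has mean at least $\frac34$. Then
$$
x^*Ax\ge\tfrac34\operatorname{tr}A+Z+Z',\qquad Z'=\sum_jA_{jj}(v_j-\mathbb Ev_j).
$$
The first bound also gives $\|Z'\|_{L^p}\le C\|A\|_{HS}$. Now use Markov's inequality and $\|A\|_{HS}^2\le\|A\|\operatorname{tr}A$. ∎

Let $W$ be any one of $W_0,\dots,W_K$, and let $n$ be its size. Put
$$
G=(W-z)^{-1},\qquad m=\frac1n\sum_iG_{ii},\qquad D=\frac1n\sum_i|G_{ii}| .
$$
Fix $i$. Let $G^{(i)}$ be the resolvent of $W$ with row and column $i$ removed, and put $A=G^{(i)}/N$. Let $x$ be the $i$-th column of $\sqrt N\,W$ without its diagonal entry. It is independent of $A$. By Schur's formula,
$$
-\frac1{G_{ii}}=z-W_{ii}+x^*Ax=z+m+\varepsilon_i,\tag{2}
$$
where the second equality defines $\varepsilon_i$.

**Lemma 2.** *Let $1/N\le\eta\le1$ and $y=N\eta$. Let $z$ be deterministic, with $\operatorname{Im}z=\eta$ or $z$ real. In the first case let $\mathcal E$ be the sure event. In the second let $\mathcal E=\{\lambda_1(W)\ge z+\eta\}$.*

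*(a)* $\ \mathbb E\big[\mathbf 1_{\mathcal E}\,|\varepsilon_i|/(1+D)\big]\le Cy^{-\theta}$.

*(b) If $\operatorname{Im}z=\eta$ and $\sigma>0$, then* $\ \mathbb P\big(\operatorname{Im}m\ge\sigma,\ |G_{ii}|>4/\sigma\big)\le C(\sigma y)^{-p/2}$.

*Proof.* On $\mathcal E$, the spectral theorem gives
$$
\|G\|\le1/\eta,\qquad\sum_k|G_{jk}|^2=\sum_k|G_{kj}|^2\le|G_{jj}|/\eta .\tag{3}
$$
The same bounds hold for $G^{(i)}$ on the analogous event $\mathcal E^{(i)}$ for the minor. By interlacing, $\mathcal E\subseteq\mathcal E^{(i)}$.

With the convention $G^{(i)}_{ii}=0$, we have $G_{jj}-G^{(i)}_{jj}=G_{ji}G_{ij}/G_{ii}$. So (3) gives $\sum_j|G_{jj}-G^{(i)}_{jj}|\le1/\eta$. Put $\tau=\sum_j|A_{jj}|$. Since $|n-N|\le K$, on $\mathcal E$ we obtain
$$
|\operatorname{tr}A-m|\le (K+1)/y,\qquad|\tau-D|\le (K+1)/y.\tag{4}
$$

(a) On $\mathcal E^{(i)}$ we have $\|A\|\le1/y$ and $\|A\|_{HS}^2\le\tau/y$. Conditionally on the minor, Lemma 1(a) bounds the mean of $|x^*Ax-\operatorname{tr}A|$ by
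$$
C(\tau/y)^{1/2}+C\tau^{2/p}y^{-\theta}\le C(1+\tau)y^{-\theta}.
$$
Now use (4), which also gives $1+\tau\le C(1+D)$, and $\mathbb E|W_{ii}|\le CN^{-1/2}\le Cy^{-\theta}$.

(b) We may assume $\sigma y\ge2(K+1)$, since otherwise the bound is trivial. The matrix $B=(A-A^*)/2\mathrm i$ is nonnegative and $\|B\|\le1/y$. If $\operatorname{Im}m\ge\sigma$, then $\operatorname{tr}B\ge\sigma/2$ by (4). If also $|G_{ii}|>4/\sigma$, the imaginary part of (2) gives $x^*Bx<\sigma/4\le\frac12\operatorname{tr}B$. Apply Lemma 1(b) conditionally on the minor. ∎

We also need a deterministic consequence of (2). For $z\in\mathbb C_+$ put
$$
R_i=1+(z+m)G_{ii}=-\varepsilon_iG_{ii},\qquad R=\frac1n\sum_i|R_i|,\qquad\Lambda=\frac1n\sum_i|G_{ii}-m_{sc}| .\tag{5}
$$
The average of the $R_i$ is $1+zm+m^2=(m-m_{sc})(m+m_{sc}+z)$. The last factor has imaginary part at least $\operatorname{Im}m_{sc}$, so $|m-m_{sc}|\le R/\operatorname{Im}m_{sc}$. Moreover,
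$$
R_i=(z+m_{sc})(G_{ii}-m_{sc})+(m-m_{sc})G_{ii},\qquad |z+m_{sc}|=|m_{sc}|^{-1}\ge1 .
$$
Therefore
$$
|m-m_{sc}|\le\Lambda\le\Big(1+\frac D{\operatorname{Im}m_{sc}}\Big)R.\tag{6}
$$
For fixed $z$ with $0<\operatorname{Im}z\le1$, all $|G_{ii}|$ are at most $1/\operatorname{Im}z$. Lemma 2(a) and (6) then give Wigner's law: $m(z)\to m_{sc}(z)$ in probability.

## 3. The secular function and its weights

Fix $s<K$. Let $u_j$ be orthonormal eigenvectors of $W_s$, chosen as measurable functions of $W_s$ and real if $\beta=1$. Write the last column of $W_{s+1}$ as $(x/\sqrt N,\,w)$, and put $\gamma_j^{(s)}=|u_j^*x|^2$. The secular function is
$$
\Phi_s(z)=z-w+\frac1N\sum_j\frac{\gamma^{(s)}_j}{\lambda_j^{(s)}-z}=-\frac{\det(W_{s+1}-z)}{\det(W_s-z)} .\tag{7}
$$
This is the expression (2) for $W=W_{s+1}$ and $i=n$. Thus
$$
\Phi_s(z)=z+m(z)+\varepsilon_n(z).\tag{8}
$$
Put $\lambda_0^{(s)}=-\infty$. By (7) and interlacing,
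$$
\text{any zero of }\Phi_s\text{ in }(\lambda_{i-1}^{(s)},\lambda_i^{(s)})\text{ equals }\lambda_i^{(s+1)}.\tag{9}
$$

**Lemma 3.** *Let $E\in[-2,2]$ and fix $k$. Let $j_1,\dots,j_k$ be distinct indices that are functions of $W_s$, defined w.h.p. Suppose each $\lambda_{j_r}^{(s)}\to E$ in probability. Then the conditional law of $(\gamma^{(s)}_{j_r})_{r\le k}$ given $W_s$ converges weakly, in probability, to $\mathrm{Gamma}_\beta^{\otimes k}$.*

*Proof.* Take $W=W_s$. Fix $\delta\in(0,1]$, and put $z=E+\mathrm i\delta$ and $\sigma=\frac12\operatorname{Im}m_{sc}(z)$. By Wigner's law, $\operatorname{Im}m(z)\ge\sigma$ w.h.p. Since $N\cdot N^{-p/2}\to0$, Lemma 2(b) and a union bound give $\max_i|G_{ii}(z)|\le4/\sigma$ w.h.p. On this event, every $u_j$ with $|\lambda^{(s)}_j-E|\le\delta$ satisfies
$$
|u_j(i)|^2\le2\delta\operatorname{Im}G_{ii}(z)\le\frac{16\,\delta}{\operatorname{Im}m_{sc}(z)}=16\big(|m_{sc}(z)|^{-2}-1\big)
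$$
for all $i$. The right side tends to $0$ with $\delta$. Hence $\max_r\|u_{j_r}\|_\infty=o_P(1)$.

Given $W_s$, the vector $(u_{j_r}^*x)_{r\le k}$ is a sum of independent centred vectors, one for each coordinate of $x$. It has the covariance of a standard real ($\beta=1$) or complex ($\beta=2$) Gaussian vector. The sum of the $p$-th moments of the summands is at most a constant times $\max_r\|u_{j_r}\|_\infty^{p-2}=o_P(1)$. So Lyapunov's central limit theorem applies. The squared modulus of a standard real or complex Gaussian has law $\mathrm{Gamma}_\beta$. ∎

## 4. The edge: proof of Theorem (a)

Fix $s<K$ and write $\Phi,\lambda_j,\gamma_j$ for $\Phi_s,\lambda^{(s)}_j,\gamma^{(s)}_j$. Put
$$
\eta=N^{-2/3}\log N,\qquad a=-2-2\eta,\qquad b=-2-3\eta,\qquad\rho=N^{-\theta/6}.
$$

**Step 1: the value of $\Phi$ outside the spectrum.** Let $W=W_{s+1}$ and $z\in\{a,b\}$. By (TW), the event $\mathcal E$ of Lemma 2 holds w.h.p. On it all $G_{ii}$ are positive, so $D=m$. The harmonic mean is at most the arithmetic mean, so (2) and Lemma 2(a) give
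$$
\frac1m\le\frac1n\sum_i\frac1{G_{ii}}=-z-m-\frac1n\sum_i\varepsilon_i=2-m+(1+m)\,O_P(\rho^2).
$$
Consequently
$$
\Big(\frac{m-1}{m+1}\Big)^2\le\frac{m+m^{-1}-2}{1+m}=O_P(\rho^2),
$$
and so $m=1+O_P(\rho)$. By (8) and Lemma 2(a),
$$
\Phi(a)=-1+O_P(\rho),\qquad\Phi(b)=-1+O_P(\rho).\tag{10}
$$
Subtract these two values and use (7). This bounds a sum of nonnegative terms:
$$
\frac\eta N\sum_j\frac{\gamma_j}{(\lambda_j-a)(\lambda_j-b)}=\Phi(a)-\Phi(b)-\eta=O_P(\rho).\tag{11}
$$

**Step 2: locating the zero.** Fix $i\le\ell$ and $t>0$, and put $\xi=\lambda_i-t\gamma_i/N$. By Lemma 3, $\gamma_i=O_P(1)$ and $\gamma_i>0$ w.h.p. By (TW), the gap $g=\min_{j\ne i}|\lambda_j-\lambda_i|$ satisfies $1/g=O_P(N^{2/3})$. So w.h.p. $0<\lambda_i-\xi<g/2$ and $|\xi+2|\le\eta$. It follows that
$$
\max_{j\ne i}\frac{\lambda_j-b}{|\lambda_j-\xi|}\le1+\frac{8\eta}g=O_P(\log N).\tag{12}
$$
By (7),
$$
\Phi(\xi)-\Phi(a)=\frac1t+(\xi-a)-\frac{\gamma_i}{N(\lambda_i-a)}+\frac{\xi-a}N\sum_{j\ne i}\frac{\gamma_j}{(\lambda_j-a)(\lambda_j-\xi)} .
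$$
The second term lies in $[0,3\eta]$. The third is $O_P(1/(N\eta))$. The fourth is $O_P(\rho\log N)$ by (11) and (12). With (10), this gives
$$
\Phi(\lambda_i-t\gamma_i/N)=\frac1t-1+o_P(1).
$$
For any fixed $\delta\in(0,1)$, the left side therefore changes sign between $t=1-\delta$ and $t=1+\delta$, w.h.p. By (9),
$$
N(\lambda_i^{(s)}-\lambda_i^{(s+1)})=\gamma_i^{(s)}+o_P(1).
$$

**Step 3: independence.** The eigenvalues of $W_0$ and the weights $\gamma^{(r)}_i$ with $r<s$ are functions of $W_s$. Apply Lemma 3 with $E=-2$, conditioning successively on $W_{K-1},\dots,W_0$. The weights $(\gamma_i^{(s)})_{i\le\ell,\,s<K}$ are thus asymptotically i.i.d. $\mathrm{Gamma}_\beta$ and independent of the Tracy–Widom vector. ∎

## 5. The bulk

A *Herglotz function* is an analytic function on $\mathbb C_+$ with nonnegative imaginary part. Examples are $G_{ii}$ and $\Phi_s$. The Schwarz–Pick lemma gives $|f'(z)|\le|f(z)|/\operatorname{Im}z$ for such a function. Hence
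$$
|f(E+\mathrm i\eta)|\le\frac{\eta'}\eta\,|f(E+\mathrm i\eta')|\qquad(0<\eta\le\eta').\tag{13}
$$

### 5.1 A local law down to scale $1/N$

**Proposition 4.** *Fix $E\in(-2,2)$. For $z=E+\mathrm i\eta$ with $1/N\le\eta\le1$, and for every $i$,*
$$
\mathbb E\min\big(1,\ \Lambda(z)+|\varepsilon_i(z)|\big)\le C(N\eta)^{-\theta}.
$$

*Proof.* Let $\sigma=\frac12\min_{0\le v\le1}\operatorname{Im}m_{sc}(E+\mathrm iv)\in(0,\frac12]$. Write $\eta=2^{-L}\eta_0$ with $\eta_0\in(\frac12,1]$ and $L\ge0$ an integer. For $0\le k\le L$ put
$$
z_k=E+\mathrm i2^{-k}\eta_0,\qquad y_k=N\operatorname{Im}z_k,\qquad\Omega_k=\{\Lambda(z_j)\le\sigma\text{ for all }0\le j<k\}.
$$
The event $\Omega_0$ is sure. On $\Omega_k$ we have $\operatorname{Im}m(z_j)\ge\sigma$ for $j<k$. We also have $|m(z_k)|\le D(z_k)\le3$ there. For $k=0$ this is trivial, and otherwise (13) gives $D(z_k)\le2D(z_{k-1})\le2(1+\sigma)$.

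The key point is that a large resolvent entry was already large at a coarser scale, where this is less likely. Suppose $\Omega_k$ holds and $|G_{ii}(z_k)|>2^r\cdot4/\sigma$ for an integer $r\ge1$. Since $|G_{ii}(z_k)|\le2^{k+1}$, we have $r\le k$. By (13), $|G_{ii}(z_{k-r})|>4/\sigma$. Lemma 2(b) at $z_{k-r}$ therefore gives
$$
\mathbb P\big(\Omega_k,\ |G_{ii}(z_k)|>2^r\cdot4/\sigma\big)\le C(2^ry_k)^{-p/2}.
$$
Put $T_i=|G_{ii}(z_k)|\,\mathbf 1\{|G_{ii}(z_k)|>8/\sigma\}$. Since $p>2$,
$$
\mathbb E[\mathbf 1_{\Omega_k}T_i]\le C\sum_{r\ge1}2^r(2^ry_k)^{-p/2}\le Cy_k^{-p/2}.
$$
On $\Omega_k$, the two expressions for $R_i$ in (5) give
$$
|R_i(z_k)|\le\frac8\sigma\,|\varepsilon_i(z_k)|+CT_i .
$$
Lemma 2(a) and (6) now yield
$$
\mathbb E\big[\mathbf 1_{\Omega_k}\big(\Lambda(z_k)+|\varepsilon_i(z_k)|\big)\big]\le Cy_k^{-\theta},\tag{14}
$$
with $C$ independent of $k$. By Markov's inequality, $\mathbb P(\Omega_k\setminus\Omega_{k+1})\le Cy_k^{-\theta}$ for $k<L$. Summing this geometric series gives $\mathbb P(\Omega_L^c)\le Cy_L^{-\theta}$. Together with (14) for $k=L$, this proves the proposition. ∎

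### 5.2 Proof of Theorem (b)

We use three classical facts about Herglotz functions.

* Each has a unique representation
$$
c_1\zeta+c_0+\int\Big(\frac1{u-\zeta}-\frac u{1+u^2}\Big)\,d\nu(u),
$$
with $c_1\ge0$, $c_0\in\mathbb R$ and $\nu$ a positive measure.
* The sets $\{f:|f(\mathrm i)|\le T\}$ are compact for locally uniform convergence.
* Locally uniform convergence implies vague convergence of the measures $\nu$.

**Step 1: compactness.** For $s<K$, label the points of $\Theta_N^{(s)}$ increasingly as $\mu_j^N$, with $\mu^N_{-1}<0\le\mu^N_0$. Let $\Gamma_N^{(s)}=(\gamma^N_j)_{j\in\mathbb Z}$ be the corresponding weights, with $\gamma_j^N=1$ for unused labels. Weight sequences carry the product topology. Rescale the secular function, summing over the labels in use:
$$
F^{(s)}_N(\zeta)=\frac1\kappa\,\Phi_s\Big(E+\frac\zeta{\kappa N}\Big)=\frac{E-w}\kappa+\frac\zeta{\kappa^2N}+\sum_j\frac{\gamma_j^N}{\mu_j^N-\zeta}.\tag{15}
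$$
We have $(E+m_{sc}(E))/\kappa=-h_E+\mathrm i/2$. So (8) and Proposition 4 give, for each fixed $t\ge2$,
$$
\limsup_{N\to\infty}\ \mathbb E\min\big(1,\ |F_N^{(s)}(\mathrm it)+h_E-\mathrm i/2|\big)\le Ct^{-\theta}.\tag{16}
$$
By (13), $|F_N^{(s)}(\mathrm i)|\le t\,|F_N^{(s)}(\mathrm it)|$. Taking $t$ large in (16) shows that the random Herglotz functions $F_N^{(s)}$ are tight.

The configurations $\Theta_N^{(s)}$ are tight by (Sine). Each $\mu_j^N$ is tight too, so Lemma 3 applies to any finite set of labels. In particular the $\Gamma_N^{(s)}$ are tight.

Take any subsequence along which all these objects converge jointly in law, with limits $\Theta^{(s)},\Gamma^{(s)},F^{(s)}$. By Skorokhod's theorem we may assume that the convergence is almost sure. Each $\Theta^{(s)}$ is a $\mathrm{Sine}_\beta$ process. By Lemma 3, $\Gamma^{(s)}$ is i.i.d. $\mathrm{Gamma}_\beta$ and independent of $(\Theta^{(0)},\dots,\Theta^{(s)})$.

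Fix $s<K$, and write $F_N,F$ for $F_N^{(s)},F^{(s)}$. Let $S$ be the function (1) built from $\Theta^{(s)}=\{\mu_j\}$ and $\Gamma^{(s)}=(\gamma_j)$. It remains to prove that $\Theta^{(s+1)}=S^{-1}(h_E)$ almost surely.

**Step 2: $F=S-h_E$.** The configuration $\Theta^{(s)}$ is simple, unbounded in both directions and avoids $0$. Hence $\mu_j^N\to\mu_j$ for every $j$, and $\sum\gamma_j^N\delta_{\mu_j^N}\to\sum\gamma_j\delta_{\mu_j}$ vaguely. So $F$ and $S$ have the same representing measure, and
$$
F(\zeta)=S(\zeta)+c_1\zeta+c_0
$$
for some real random variables $c_0,c_1$.

Let $t\to\infty$. By dominated convergence, $t^{-1}\operatorname{Im}S(\mathrm it)=\sum_j\gamma_j/(\mu_j^2+t^2)\to0$. Also
$$
\operatorname{Re}S(\mathrm it)=\lim_{R\to\infty}\sum_{|\mu_j|\le R}\frac{\gamma_j\mu_j}{\mu_j^2+1}\cdot\frac{\mu_j^2+1}{\mu_j^2+t^2}\longrightarrow0 .
$$
Indeed, the series converges at $t=1$. For $t\ge1$ the second factor lies in $[0,1]$ and is monotone in $|\mu_j|$. By Abel's test the series converges uniformly in $t\ge1$, and each term tends to $0$.

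On the other hand, (16) gives $F(\mathrm it)\to-h_E+\mathrm i/2$ in probability. Comparing real parts gives $c_0=-h_E$. Comparing imaginary parts divided by $t$ gives $c_1=0$.

**Step 3: the zeros converge.** From (15) and $|\mu-\mathrm i|\le|\mu-\zeta|+|\zeta-\mathrm i|$ we get
$$
|F_N(\zeta)-F_N(\mathrm i)|\le|\zeta-\mathrm i|\Big(1+\frac{|\zeta-\mathrm i|}{\operatorname{dist}(\zeta,\Theta_N^{(s)})}\Big)\operatorname{Im}F_N(\mathrm i).
$$
So the $F_N$ are eventually uniformly bounded on each compact subset of the connected open set $\mathbb C\setminus\Theta^{(s)}$. By Vitali's theorem, $F_N\to S-h_E$ on this whole set, including its real points.

In each interval $(\mu_j,\mu_{j+1})$ the function $S-h_E$ has exactly one zero $\xi_j$, and it changes sign there. Hence for large $N$ the function $F_N$ has a zero $\xi_j^N\in(\mu_j^N,\mu_{j+1}^N)$, with $\xi_j^N\to\xi_j$. By (9), for $j$ in any fixed finite range these zeros are consecutive points of $\Theta_N^{(s+1)}$. Therefore
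$$
\Theta^{(s+1)}=\{\xi_j\}_{j\in\mathbb Z}=S^{-1}(h_E).
$$
Every subsequential limit is thus the bead chain at level $h_E$ started from $\mathrm{Sine}_\beta$. ∎

## 6. Two remarks on the original statement

**Moments.** The definition in [9] asks only that $\mathbb E|h_{ij}|^4<\infty$. This must be read with some uniformity, for instance identical distribution as in [12].

A uniform bound alone does not imply (TW). Take symmetric entries with $|h_{ij}|=3\sqrt N$ with probability $N^{-2}$, and bounded otherwise. Their fourth moments are bounded, yet $\|W_0\|\ge3$ with probability bounded away from $0$. Theorem (a) covers every ensemble with bounded fourth moments for which the Tracy–Widom assertion of [9] is true.

**The Markov property.** The bulk theorem in [9] says that the process "forms a Markov chain". What is proved, there and here, is that the limit is Markov. At finite $N$ the matrices $W_s$ form a Markov chain, but their spectra need not.

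For example, take $\beta=1$, $N=1$, $K=2$, and i.i.d. entries with a positive density and $\mathbb Eh_{12}^4\ne3$. By (7), the spectra of $W_1$ and $W_2$ determine $\gamma_1^{(1)}$. A direct computation gives
$$
\mathbb E\big[(\gamma_1^{(1)})^2\mid W_1\big]=3+(\mathbb Eh_{12}^4-3)\big(q^2+(1-q)^2\big),\qquad q=\frac{\lambda_2^{(1)}-\lambda_1^{(0)}}{\lambda_2^{(1)}-\lambda_1^{(1)}} .
$$
Given the spectrum of $W_1$, this still depends on the spectrum of $W_0$.
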